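\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\Lie}{\mathcal{L}_\Gamma}
\newcommand{\To}{T^\circ}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\title{A short proof of the multiplier theorem for projective Finsler
metrizability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Crampin, Mestdag and Saunders characterized the Hessians of those
positively-homogeneous functions whose Euler-Lagrange equations hold
for a prescribed projective class of sprays. We give a short proof of
their theorem. The essential point is that a certain 2-form is closed.
We obtain this without calculation, from the fact that the vertical
subspaces at two nearby points of a trajectory, compared by means of
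the flow, are complementary. We also recover the global versions of
the theorem, with a single average over the fibres in place of both
the \v{C}ech cohomology and the separate study of positivity.
\end{abstract}

\subsubsection*{MSC}
53C60, 49N45

\subsubsection*{Keywords}
Spray; projective metrizability; multiplier; Helmholtz conditions;
invariant form; Steiner point.

\section{Introduction}

A spray on a manifold $M$ is a second-order differential equation
field $\Gamma$ on the slit tangent bundle $\tau:\To M\to M$ whose
coefficients are positively homogeneous of degree 2 in the velocities.
Its projective class consists of the sprays $\Gamma-2P\Delta$, where
$\Delta$ is the Liouville field and $\Delta(P)=P$; these all have the
same oriented geodesic paths. The projective metrizability problem
asks when such a class is the geodesic class of a Finsler function
$F$, that is, the set of sprays which satisfy the Euler-Lagrange
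equations of $F$.

In the tradition of Douglas \cite{Doug} and Sarlet \cite{Sar}, one may
look first for the fibre Hessian of $F$, called the multiplier.
Crampin, Mestdag and Saunders \cite[Theorem 2]{CMS} found five
conditions on a tensor which, when $\dim M\geq3$, are necessary and
sufficient for it to be the Hessian of a positively-homogeneous
solution, locally in $M$ and on entire fibres. They deduced two global
results, one for manifolds with $H^2(M)=0$ and one for reversible
sprays \cite[Theorems 3 and 4]{CMS}. Our aim is to prove all three
theorems more simply.

The work lies in the sufficiency of the conditions. In \cite{CMS} it
rests on two further identities obtained by differentiating them, one
involving the Berwald connection and the other the curvature of the
horizontal distribution. The sequel \cite{Hilb} relates the conditions
to those of Bucataru and Muzsnay \cite{BM} on a semi-basic 1-form, and
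restates them in terms of a 2-form $\omega$ invariant under $\Gamma$;
but its proof that $\omega$ is closed appeals to the same two
identities. Their counterparts are used in \cite{MSC} for general
second-order systems, and the first is in effect derived afresh in
\cite{BC}. For the ordinary inverse problem of the calculus of
variations, the invariant 2-form and the fact that it must be closed go
back to Crampin \cite{Cra}; see also \cite{CPT} and, for a recent
treatment, \cite{PMM}.

We take the form $\omega$, the formula for its Lie derivative, and the
usual way of recovering a Lagrangian from it, from \cite{Cra,Hilb}.
Our contribution is the proof that it is closed, which needs neither
identity. The 3-form $d\omega$ vanishes when two of its arguments are
vertical. By invariance it also vanishes when two of its arguments
become vertical a short time later. These two kinds of vector span the
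tangent space, and among three vectors of two kinds, two are of the
same kind. We are not aware of an earlier appearance of this argument.

Section 2 gives the argument in full, Section 3 contains the two
formulas we need, and the multiplier theorem is proved in Section 4.
The global theorems follow in Section 5. We end with the
two-dimensional case, an example, and a comparison with the earlier
proofs. An appendix fixes the notation for curvature. No result of the
papers just mentioned is assumed.

Everything is smooth, $M$ is paracompact, and $n=\dim M\geq3$ except in
Section~6. Tensors are tensor fields along $\tau$, Hessians are taken
in the fibre variables, and `homogeneous' means positively homogeneous
of degree 1. In canonical coordinates $(x^i,y^i)$ we write
\[
\Gamma=y^i\pd{}{x^i}-2\Gamma^i\pd{}{y^i},\qquad
\Gamma^i_j=\pd{\Gamma^i}{y^j},\qquad
\phi^i=dy^i+\Gamma^i_j\,dx^j.
\]
A form is {\em semi-basic\/} if its coordinate expression contains no
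$dy^i$, and {\em invariant\/} if its Lie derivative along $\Gamma$
vanishes. We identify forms on $M$ with their pull-backs.

\section{Invariant 3-forms}

\begin{lem}\label{key}
An invariant 3-form $\gamma$ which vanishes whenever two of its
arguments are vertical is zero.
\end{lem}

\begin{proof}
Let $\Phi_t$ be the local flow of $\Gamma$, and fix a point $p$. Let
$K_t$ be the $n$-dimensional space of vectors at $p$ which $\Phi_{t*}$
maps to vertical vectors; thus $K_0$ is the vertical subspace. In
coordinates
\[
\tau(\Phi_t(x,y))=x+ty+t^2r(t,x,y)
\]
with $r$ smooth. The derivative of this with respect to $y$ at $p$ is
$t(I+O(t))$, which is invertible for small $t>0$. For such a $t$ we
have $K_0\cap K_t=0$, so the tangent space at $p$ has a basis drawn
from $K_0\cup K_t$.

Now $\gamma_p$ vanishes when two of its arguments lie in $K_0$, and,
since $\Phi_t^*\gamma=\gamma$, when two lie in $K_t$. Of any three
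basis vectors, two lie in the same one of these subspaces. Hence
$\gamma_p=0$.
\end{proof}

\section{The Euler-Lagrange equations and the K\"ahler lift}

For any function $F$ and semi-basic 1-form $\theta=\theta_i\,dx^i$,
\begin{equation}\label{EL}
\Lie\theta-dF=\left(\Gamma(\theta_i)-\pd{F}{x^i}\right)dx^i
+\left(\theta_i-\pd{F}{y^i}\right)dy^i.
\end{equation}
So $\Lie\theta=dF$ says exactly that $\theta$ is the Hilbert form
$(\partial F/\partial y^i)dx^i$ of $F$ and that the Euler-Lagrange
expressions
\[
E_i(F)=\Gamma\left(\pd{F}{y^i}\right)-\pd{F}{x^i}
\]
vanish. If $F$ is homogeneous then $\Delta(\partial F/\partial y^i)=0$,
and $E_i(F)$ is the same for all sprays of a projective class.

The 2-form $\omega=h_{ij}\,\phi^i\wedge dx^j$ associated with a
symmetric tensor $h$ is known, up to sign, as its K\"ahler lift. It is
independent of coordinates, since the $\phi^i$ transform as the $dx^i$
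do. In the next lemma $\nabla$ is the dynamical covariant derivative
and $W^i_j$ the Weyl curvature of $\Gamma$ (see the appendix).

\begin{lem}\label{lift}
If $h$ is symmetric and $h_{ij}y^j=0$, then $i_\Gamma\omega=0$ and
\begin{equation}\label{Lie}
\Lie\omega=(\nabla h)_{ij}\,\phi^i\wedge dx^j
+h_{ik}W^k_j\,dx^i\wedge dx^j.
\end{equation}
\end{lem}

\begin{proof}
Since $\phi^i(\Gamma)=0$ we have $i_\Gamma\omega=-h_{ij}y^j\phi^i=0$.
From
\begin{equation}\label{frame}
\Lie dx^i=\phi^i-\Gamma^i_j\,dx^j,\qquad
\Lie\phi^i=-\Gamma^i_j\,\phi^j-R^i_j\,dx^j
\end{equation}
and $h_{ij}\phi^i\wedge\phi^j=0$, the Leibniz rule gives (\ref{Lie})
with $R^k_j$ in place of $W^k_j$. The difference
$h_{ik}(R^k_j-W^k_j)=Rh_{ij}$ is symmetric, and contributes nothing.
\end{proof}

\section{The conditions on a multiplier}

The five Helmholtz-like conditions of \cite{CMS} fall into two groups:
\begin{gather}
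h_{ij}=h_{ji},\qquad h_{ij}y^j=0,\qquad
\pd{h_{ij}}{y^k}=\pd{h_{ik}}{y^j};\label{A}\\
(\nabla h)_{ij}=0,\qquad h_{ik}W^k_j=h_{jk}W^k_i.\label{B}
\end{gather}
Given the first group, Lemma \ref{lift} shows that the second holds if
and only if $\omega$ is invariant. We call a semi-basic 1-form $\theta$
a {\em primitive\/} of $h$ if $\partial\theta_i/\partial y^j=h_{ij}$.

\begin{prop}\label{beta}
Let $h$ satisfy (\ref{A}) and (\ref{B}) and have a primitive $\theta$
on $\To U$, where $U\subset M$ is open. Then $\beta=d\theta-\omega$ is
a closed 2-form on $U$. If $\beta=d\psi$ for a 1-form $\psi$ on $U$,
then $F=y^i(\theta_i-\psi_i)$ is homogeneous, has Hessian $h$, and
satisfies $E_i(F)=0$.
\end{prop}

\begin{proof}
Both $d\theta$ and $\omega$ are $h_{ij}\,dy^i\wedge dx^j$ plus
semi-basic terms, so $\beta$ is semi-basic. Thus $d\beta$ vanishes when
two of its arguments are vertical. But $d\beta=-d\omega$ is invariant,
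so $d\beta=0$ by Lemma \ref{key}. In particular the $y$-derivatives of
the coefficients of $\beta$ vanish. As the fibres are connected,
$\beta$ is a closed form on $U$.

If $\beta=d\psi$ then $d(\theta-\psi)=\omega$. Since
$F=i_\Gamma(\theta-\psi)$, Cartan's formula gives
\[
\Lie(\theta-\psi)=dF+i_\Gamma\omega=dF.
\]
By (\ref{EL}), $E_i(F)=0$ and
$\partial F/\partial y^i=\theta_i-\psi_i$. The latter shows that
$\Delta(F)=F$ and that the Hessian of $F$ is $h$.
\end{proof}

We can now prove the multiplier theorem, \cite[Theorem 2]{CMS}.

\begin{thm}\label{mult}
Suppose given a projective class of sprays, a member $\Gamma$ of it,
and a contractible open subset $U$ of a coordinate patch. A tensor $h$
on $\To U$ satisfies (\ref{A}) and (\ref{B}) if and only if it is the
Hessian of a homogeneous function $F$ on $\To U$ whose Euler-Lagrange
equations hold for every spray of the class.
\end{thm}

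\begin{proof}
Assume (\ref{A}) and (\ref{B}). The 1-forms $h_{ij}\,dy^j$ are closed
on each fibre $\R^n-\{0\}$, which is simply connected. So for a fixed
$e\neq0$ the line integrals
\begin{equation}\label{prim}
\theta_i(x,y)=\int_e^y h_{ij}(x,z)\,dz^j
\end{equation}
are independent of the path and define a smooth primitive of $h$.
Closed 2-forms on $U$ are exact, so Proposition \ref{beta} provides
$F$.

Conversely, let $F$ be given. Its Hessian satisfies (\ref{A}), by the
symmetry of partial derivatives and Euler's theorem. Its Hilbert form
$\theta$ is a primitive of $h$, so
$d\theta=\omega+\frac12\beta_{ij}\,dx^i\wedge dx^j$ for some skew
$\beta_{ij}(x,y)$. By (\ref{EL}), $\Lie d\theta=ddF=0$. By (\ref{Lie})
and (\ref{frame}), the coefficient of $\phi^i\wedge dx^j$ in this
equation is
\[
(\nabla h)_{ij}+\beta_{ij}=0.
\]
The first term is symmetric and the second skew, so $\beta_{ij}=0$.
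Hence $\omega=d\theta$ is invariant, which is (\ref{B}).
\end{proof}
\noindent Since $\Gamma$ was arbitrary, it follows that if the
conditions hold for one spray of the class then they hold for all.

\section{Positivity and global results}

We call $h$ {\em positive quasi-definite\/} if $h_{ij}y^j=0$ and
$h_{ij}v^iv^j>0$ whenever $v$ is not a multiple of $y$. Its kernel is
then spanned by $y$. A homogeneous function whose Hessian has this
kernel is a {\em pseudo-Finsler function}. If two sprays satisfy its
Euler-Lagrange equations then $h_{ij}(\tilde\Gamma^j-\Gamma^j)=0$, so
they are projectively equivalent.

A Finsler function is a positive homogeneous function $F$ for which
\[
g_{ij}=Fh_{ij}+\pd{F}{y^i}\pd{F}{y^j}
\]
is positive definite. When $F>0$, any vector is uniquely of the form
$v=w+ky$ with $w^i\partial F/\partial y^i=0$, and then
$h(v,v)=h(w,w)$ and $g(v,v)=Fh(w,w)+k^2F^2$. So a positive homogeneous
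function is a Finsler function if and only if its Hessian is positive
quasi-definite.

One choice of the constant of integration in (\ref{prim}) takes care of
both patching and positivity.

\begin{lem}\label{mean}
A tensor $h$ satisfying (\ref{A}) on $\To M$ has a global primitive
$\theta$. If $h$ is positive quasi-definite, $\theta$ can be chosen so
that $F_0=y^i\theta_i$ is a Finsler function with Hilbert form
$\theta$.
\end{lem}

\begin{proof}
Fix a Riemannian metric on $M$. Over a coordinate patch take the
primitive (\ref{prim}), regard it at each $x$ as a map
$\To_xM\to T_x^*M$, and subtract its mean over the unit sphere of
$T_xM$. The mean is smooth in $x$, as one sees in an orthonormal frame.
The result is the only primitive with mean zero on every unit sphere.
These local primitives therefore agree on overlaps, and define
$\theta$.

We have $\partial F_0/\partial y^j=\theta_j+y^ih_{ij}=\theta_j$, so
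$F_0$ is homogeneous with Hessian $h$. Let $h$ be positive
quasi-definite and let $y,z\in T_xM$ be linearly independent. No point
of the segment $[z,y]$ is a multiple of $y-z$, so $F_0$ has positive
second derivative along the segment, and
\[
F_0(x,y)>F_0(x,z)+(y^i-z^i)\theta_i(x,z)=y^i\theta_i(x,z).
\]
For a given $y\neq0$ this holds for all but two unit vectors $z$.
Averaging over $z$ gives $F_0(x,y)>0$.
\end{proof}
\noindent The normalization is borrowed from convex geometry. The mean
of the gradient of a support function is the Steiner point of the
convex body, and the last step amounts to the classical fact that this
point lies in the interior of the body; see \cite{Sch}.

The next theorem contains \cite[Theorem 3]{CMS}.

\begin{thm}\label{glob}
The Hessian of a Finsler function is positive quasi-definite and
satisfies (\ref{A}) and (\ref{B}) for its geodesic sprays. Conversely,
let $h$ be a positive quasi-definite tensor satisfying (\ref{A}) and
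(\ref{B}) on $\To M$ for a given projective class, and let $\beta$ be
the closed 2-form on $M$ determined by a global primitive of $h$.
\begin{enumerate}
\item The class is the geodesic class of a global pseudo-Finsler
function with Hessian $h$ if and only if $\beta$ is exact. In
particular this is so when $H^2(M)=0$.
\item Every point of $M$ has a neighbourhood over which the class is
the geodesic class of a Finsler function with Hessian $h$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion has been proved above. Two primitives differ by a
1-form on $M$, so the exactness of $\beta$ does not depend on which is
used. If $\beta$ is exact, Proposition \ref{beta} with $U=M$ gives the
function required in 1. If such a function exists, its Hilbert form is
a primitive for which $\beta=0$, by the proof of Theorem \ref{mult}.

For 2, take $\theta$ and $F_0$ from Lemma \ref{mean}. Near a point
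$x_0$ write $\beta=d\psi$; after subtracting a 1-form with constant
coefficients we may assume that $\psi$ vanishes at $x_0$. The function
$F=F_0-\psi_iy^i$ of Proposition \ref{beta} is positive on the unit
sphere at $x_0$. By compactness it is positive on all nearby unit
spheres, and so it is a Finsler function over a neighbourhood of $x_0$.
\end{proof}

A spray is {\em reversible\/} if its projective class contains its
reverse, the spray with coefficients $\Gamma^i(x,-y)$. For such sprays
we recover \cite[Theorem 4]{CMS}, using the same symmetrization as is
used there.

\begin{thm}\label{rev}
A reversible spray belongs to the geodesic class of a global
absolutely-homogeneous Finsler function if and only if some positive
quasi-definite tensor satisfies (\ref{A}) and (\ref{B}) on $\To M$.
\end{thm}

\begin{proof}
Only sufficiency remains to be shown. With $\theta$ and $F_0$ as in
Lemma \ref{mean}, formula (\ref{EL}) gives
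\begin{equation}\label{force}
E_i(F_0)\,dx^i=\Lie\theta-dF_0=i_\Gamma d\theta=i_\Gamma\beta.
\end{equation}
Since $\beta$ is a form on $M$, $E_i(F_0)$ is linear in $y$. Put
$\bar F_0(x,y)=F_0(x,-y)$. We may compute $E_i(\bar F_0)$ with the
reverse spray, and the chain rule then gives
\[
E_i(\bar F_0)(x,y)=E_i(F_0)(x,-y)=-E_i(F_0)(x,y).
\]
So $F_0+\bar F_0$ satisfies the Euler-Lagrange equations. It is
positive and absolutely homogeneous, and its Hessian $h(x,y)+h(x,-y)$
is positive quasi-definite.
\end{proof}
\noindent Equation (\ref{force}) identifies $\beta$ with the gyroscopic
2-form of \cite{BC,MSC}.

\section{The two-dimensional case}

The assumption $n\geq3$ was used only to make (\ref{prim}) independent
of the path. When $n=2$ this independence is equivalent to
\[
\oint h_{ij}\,dy^j=0\qquad(i=1,2),
\]
the integrals being taken once round the origin in each fibre. These
are the periodicity conditions of \cite[Section 7]{CMS}, and every
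Hessian satisfies them. If they are added to (\ref{A}), then Theorems
\ref{mult}--\ref{rev} hold for $n=2$ with the same proofs.

\section{Example}

Consider the spiral spray of \cite[Section 8]{CMS} on $\To\R^3$,
\[
\Gamma=y^i\pd{}{x^i}+|y|\left(-y^2\pd{}{y^1}+y^1\pd{}{y^2}\right),
\]
and let $h$ be the Hessian of the Euclidean norm $F_0=|y|$. We have
\[
E_i(F_0)\,dx^i=-y^2dx^1+y^1dx^2=i_\Gamma(dx^1\wedge dx^2).
\]
It follows that $F=|y|+\frac12(x^2y^1-x^1y^2)$ satisfies the
Euler-Lagrange equations, as was found in \cite{CMS}. So $h$ satisfies
(\ref{A}) and (\ref{B}), and by (\ref{force}) the Hilbert form of $F_0$
gives $\beta=dx^1\wedge dx^2$.

Both $\Gamma$ and $h$ descend to the torus $\R^3/\mathbb{Z}^3$, where
$\beta$ is not exact. On the torus, therefore, $h$ is a positive
quasi-definite multiplier which is not the Hessian of any global
solution:\ the obstruction in Theorem \ref{glob} does occur.

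\section{Concluding remarks}

Let $H_i=\partial/\partial x^i-\Gamma^j_i\,\partial/\partial y^j$. The
two identities on which the proofs in \cite{CMS,Hilb} depend are
\begin{gather*}
H_i(h_{jk})-\pd{\Gamma^l_i}{y^k}h_{jl}
=H_j(h_{ik})-\pd{\Gamma^l_j}{y^k}h_{il},\\
h_{il}R^l_{jk}+h_{jl}R^l_{ki}+h_{kl}R^l_{ij}=0,
\end{gather*}
where $R^l_{jk}$ is the curvature of the horizontal distribution. They
express the vanishing of the components of $d\omega$ with two and with
three horizontal arguments. To derive them one differentiates each of
the conditions (\ref{B}) along the fibres, and for the second one must
also express the brackets $[H_j,H_k]$ through fibre derivatives of
$R^i_j$. Lemma \ref{key} replaces all of this, and the identities
become consequences of the proof. The second Rapcs\'ak conditions and
the preliminary check of projective invariance are not needed either.
In the global theory Lemma \ref{mean} takes the place of good
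coverings, geodesic convexity and \v{C}ech cocycles, and of the
discussion of positivity in \cite[Section 3]{CMS}.

Lemma \ref{key} makes no use of homogeneity, and so holds for any
second-order differential equation field. It thus applies to the
ordinary inverse problem too. The conditions of \cite{Cra} require that
$\omega$ be invariant, and that $\omega$ and $i_Hd\omega$, for every
horizontal $H$, vanish on pairs of vertical vectors. Since $\omega$
restricts to zero on the fibres so does $d\omega$, and the lemma shows
at once that $\omega$ is closed.

\section*{Appendix:\ notation and formulas}

Euler's theorem gives $\Gamma^i_jy^j=2\Gamma^i$, that is,
$\phi^i(\Gamma)=0$. The first of the formulas (\ref{frame}) is
$\Lie dx^i=dy^i$. For the second,
\[
\Lie\phi^i=-2\,d\Gamma^i+\Gamma(\Gamma^i_j)\,dx^j+\Gamma^i_j\,dy^j
=-\Gamma^i_j\,\phi^j-R^i_j\,dx^j,
\]
where
\[
R^i_j=2\pd{\Gamma^i}{x^j}-\Gamma(\Gamma^i_j)-\Gamma^i_k\Gamma^k_j
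\]
is by definition the Riemann curvature, or Jacobi endomorphism, of
$\Gamma$. The Weyl curvature \cite{Shen} is
\[
W^i_j=R^i_j-R\delta^i_j-\rho_jy^i,\qquad
R=\frac{R^k_k}{n-1},\qquad
\rho_j=\frac{1}{n+1}\left(\pd{R^k_j}{y^k}-\pd{R}{y^j}\right);
\]
the particular values of $R$ and $\rho_j$ play no part above. The
dynamical covariant derivative of $h$ is
\[
(\nabla h)_{ij}=\Gamma(h_{ij})-\Gamma^k_ih_{kj}-\Gamma^k_jh_{ik}.
\]

\end{document}
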